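\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\p}{\partial}
\newcommand{\iu}{\mathrm{i}}

\title{A short proof of the Dirac cone in honeycomb crystals\\ of Minnaert bubbles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Periodic arrays of bubbles act on sound whose wavelength is much longer than their period. Ammari, Fitzpatrick, Hiltunen, Lee and Yu proved that the first two bands of a honeycomb array meet in a Dirac cone, with a remainder that is uniform in the density contrast. We give a short proof of their theorem. A single substitution makes the eigenvalue problem polynomial in the quasi-periodicity and the square root of the contrast, and regular in the high-contrast limit. The cone and the uniform remainder then follow from Taylor's formula for two scalar functions. The proof also gives sharper errors for the centre and the slope of the cone. A separate conformal mapping argument shows that the slope is non-zero without the mirror symmetry that was assumed for this purpose.
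\end{abstract}

\noindent\textbf{Mathematics Subject Classification.} 35P15, 35C20, 35J05.

\smallskip
\noindent\textbf{Keywords.} Dirac cone, honeycomb lattice, Minnaert resonance, capacitance matrix, analytic perturbation.

\section{Introduction}

A gas bubble in a liquid resonates at a wavelength far greater than its diameter, because the ratio $\delta$ of the two densities is small. A crystal with two bubbles per cell accordingly has two bands at frequencies of order $\sqrt\delta$. If the bubbles form a honeycomb, these bands touch at the corners of the Brillouin zone and separate linearly, as the electronic bands of graphene do. Such a crossing is called a \emph{Dirac cone}.

The existence of this cone is the main result of Ammari, Fitzpatrick, Hiltunen, Lee and Yu \cite[Theorem 4.1]{AFHLY}. Their proof uses quasi-periodic layer potentials and Gohberg--Sigal theory, and it expands a boundary integral operator twice. An expansion in $\delta$ gives the constants in terms of a capacitance matrix. An expansion in the quasi-periodicity $\alpha$ gives the exact cone, and a further analysis of the residue of the inverse operator makes the remainder uniform in $\delta$. The slope is shown to be non-zero under an additional mirror symmetry, which is also assumed in the study of wave packets in \cite{AFJ}.

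For Schr\"odinger operators, Dirac cones were established by Grushin \cite{Gru} and by Fefferman and Weinstein \cite{FW}. Berkolaiko and Comech \cite{BC} simplified these proofs by deducing the shape of the cone from the rotation invariance of the dispersion relation. Among high-contrast media, Cassier and Weinstein \cite{CW} treat the opposite contrast by a weak Lyapunov--Schmidt reduction, with a non-zero slope as a hypothesis, and Huang, Li and Liu \cite{HLL} treat small dielectric inclusions by a Schur complement. Cones above the subwavelength regime are studied in \cite{ALLSU}. Variational derivations of the capacitance approximation are known as well; see, for example, \cite{AK}.

Our aim is to prove the theorem of \cite{AFHLY} with one regular perturbation argument. We show that the mean and the squared difference of the first two rescaled eigenvalues are \emph{jointly} analytic in $(\sqrt\delta,\alpha)$, also at $\delta=0$, where they are given by the capacitance matrix. One Taylor expansion then yields the cone, its constants and the uniformity. No Green's function, expansion of eigenfunctions or singular resolvent estimate is needed.

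Several ideas are borrowed. The use of rotation invariance in the Taylor expansion is that of \cite{BC}. Analytic perturbation about infinite contrast, at fixed $\alpha$, appears in the work of Lipton and Viator \cite{LV} on photonic crystals. The symmetry arguments in Lemmas \ref{lem:cap} and \ref{lem:sym} follow \cite{AFHLY,FW}, and Lemma \ref{lem:c} turns the proof by contradiction of \cite[Lemma 3.5]{AFHLY} into an identity. What we add is the substitution \eqref{eq:sub} and the conformal reduction in Lemma \ref{lem:conf}. The proofs rely on textbook results only.

Section \ref{sec:setup} describes the crystal and its capacitance matrix. Section \ref{sec:bands} proves the joint analyticity and computes the limiting slope. The theorem is stated and proved in Section \ref{sec:dirac}, and Section \ref{sec:end} contains final comments.

\section{Problem statement and preliminaries}\label{sec:setup}

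\subsection{The crystal and its band functions}

The setting is that of \cite{AFHLY}. Let $\Lambda$ be the lattice generated by
$$l_1=a\Big(\frac{\sqrt3}{2},\frac12\Big),\qquad l_2=a\Big(\frac{\sqrt3}{2},-\frac12\Big).$$
Its cell $Y$ is the union of the triangle $Y_1$ with vertices $0,l_1,l_2$ and the triangle $Y_2$ with vertices $l_1,l_2,l_1+l_2$. The centre of $Y_j$ is $x_j=j(l_1+l_2)/3$. We write $\Gamma_3$ for the common vertical side of the triangles, and $\Gamma_j$, $j=1,2$, for the union of the other two sides of $Y_j$. Let $R$ be the rotation by $-2\pi/3$ about the origin, and put
$$R_0x=l_1+l_2-x,\qquad R_1x=Rx+l_1,\qquad R_2x=Rx+2l_1 .$$
Thus $R_1$ and $R_2$ are rotations about $x_1$ and $x_2$. The reflection across $\Gamma_3$ is denoted by $R_3$.

The bubbles $D_j\subset Y_j$ are connected open sets of class $C^{1,\gamma}$, $0<\gamma<1$, with
$$R_1D_1=D_1,\qquad R_2D_2=D_2,\qquad R_0D_1=D_2.$$
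As usual the bubbles do not touch: the sets $\overline{D_j}+l$, $l\in\Lambda$, are pairwise disjoint. Put $D=D_1\cup D_2$, $\C=D+\Lambda$ and $\Omega=\R^2\setminus\overline\C$. The crystal $\C$ is invariant under $R_0$, $R_1$ and $R_2$. We call $D$ \emph{mirror symmetric} if in addition $R_3D=D$; this is \cite[Assumption 3.1]{AFHLY}.

The density $\rho$ and the bulk modulus $\kappa$ equal $\rho_b,\kappa_b$ in $\C$ and $\rho_0,\kappa_0$ in $\Omega$. The speeds $v=\sqrt{\kappa_0/\rho_0}$ and $v_b=\sqrt{\kappa_b/\rho_b}$ are fixed, and $\delta=\rho_b/\rho_0$ is small. For $\alpha\in\R^2$ let
$$H_\alpha=\{f\in H^1_{\rm loc}(\R^2): f(x+l)=e^{\iu\alpha\cdot l}f(x)\text{ for all }l\in\Lambda\},$$
with the norm of $H^1(Y)$. The band functions $\omega_1^\alpha(\delta)\le\omega_2^\alpha(\delta)\le\cdots$ are the numbers $\omega\geq 0$, counted with multiplicity, for which $\nabla\cdot(\rho^{-1}\nabla f)+\omega^2\kappa^{-1}f=0$ has a non-zero solution in $H_\alpha$. Multiplying the weak form of this equation by $\rho_0$ shows that
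\begin{equation}\label{eq:omega}
\omega_j^\alpha(\delta)=v_b\sqrt{\delta\mu_j},
\end{equation}
where $\mu_1\le\mu_2\le\cdots$ are the eigenvalues on $H_\alpha$ of the form $q_\delta$ relative to the form $m_\delta$, with
\begin{equation}\label{eq:forms}
q_\delta(f)=\frac1\delta\int_D|\nabla f|^2+\int_{Y\setminus D}|\nabla f|^2,\qquad
m_\delta(f)=\int_D|f|^2+\delta\,\frac{v_b^2}{v^2}\int_{Y\setminus D}|f|^2 .
\end{equation}

We work near the Dirac point $\alpha^*=\frac{2\pi}{a}\big(\frac1{\sqrt3},\frac13\big)$ and write $\alpha=\alpha^*+\xi$. The other Dirac point, $-\alpha^*$, is covered by complex conjugation. With $\tau=e^{2\pi\iu/3}$ we have $e^{\iu\alpha^*\cdot l_1}=\tau^2$ and $e^{\iu\alpha^*\cdot l_2}=\tau$. In particular $\alpha^*$ is not in the dual lattice, so Fourier series give
\begin{equation}\label{eq:poincare}
\int_Y|f|^2\le \mathrm{const}\int_Y|\nabla f|^2,\qquad f\in H_{\alpha^*}.
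\end{equation}
The rotation $R$ sends $(l_1,l_2)$ to $(l_2-l_1,-l_1)$, and the linear part of $R_3$ sends it to $(-l_2,-l_1)$. Hence:
\begin{itemize}
\item[(S1)] $f\mapsto f\circ R_1$ maps $H_{\alpha^*+R\xi}$ onto $H_{\alpha^*+\xi}$, and $f\circ R_2=\tau^2f\circ R_1$ for $f\in H_{\alpha^*}$;
\item[(S2)] $f\mapsto\overline{f\circ R_0}$ maps each $H_\alpha$ onto itself;
\item[(S3)] $f\mapsto f\circ R_3$ maps $H_{\alpha^*}$ onto itself.
\end{itemize}
The maps in (S1) and (S2) preserve both forms in \eqref{eq:forms}.

To compare different values of $\alpha$ we use a phase that is constant on each bubble. Choose a real $\chi\in C_c^\infty(\R^2)$ equal to $1$ on $D$ and to $0$ on all other bubbles, and set
$$\theta(x)=x-\sum_{l\in\Lambda}\chi(x-l)\,(x-l).$$
Then $\theta(x+l)=\theta(x)+l$ and $\theta=0$ on $D$. Multiplication by $e^{\iu\xi\cdot\theta}$ is therefore an isomorphism from $H_{\alpha^*}$ onto $H_{\alpha^*+\xi}$ which changes nothing in $D$.

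\subsection{The capacitance matrix}

Let $V_j^\alpha$ be the unique element of $H_\alpha$ that is harmonic in $\Omega$, equals $1$ on $D_j$ and vanishes on $D\setminus D_j$. It is $C^1$ up to the boundary of $\Omega$, by Schauder theory. The capacitance matrix $C^\alpha$ is the Hermitian matrix with entries
\begin{equation}\label{eq:cap}
C_{ij}^\alpha=\int_{Y\setminus D}\overline{\nabla V_i^\alpha}\cdot\nabla V_j^\alpha=-\int_{\p D_i}\frac{\p V_j^\alpha}{\p\nu},\qquad i,j=1,2.
\end{equation}
Here $\nu$ points out of $D$, the derivative is taken from $\Omega$, and the second equality is Green's formula.

\begin{lemma}\label{lem:cap}
The functions $V_j^\alpha\in H^1_{\rm loc}(\R^2)$, and hence $C^\alpha$, depend smoothly on $\alpha$ near $\alpha^*$. Moreover,
$$C_{11}^\alpha=C_{22}^\alpha>0,\qquad V_j^{\alpha^*}\circ R_j=V_j^{\alpha^*},\qquad C_{12}^{\alpha^*}=0.$$
\end{lemma}

\begin{proof}
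The function $e^{-\iu\xi\cdot\theta}V_j^{\alpha}$ minimises $\int_Y|\nabla g+\iu g\nabla(\xi\cdot\theta)|^2$ among the $g\in H_{\alpha^*}$ with the prescribed values on $D$. This form is polynomial in $\xi$, and it is coercive for small $\xi$ by \eqref{eq:poincare}. The Lax--Milgram lemma gives the smoothness.

By uniqueness, $V_2^\alpha=\overline{V_1^\alpha\circ R_0}$ and $V_j^{\alpha^*}\circ R_j=V_j^{\alpha^*}$. The first identity gives $C_{11}^\alpha=C_{22}^\alpha$, which is positive since $V_1^\alpha$ is not constant. The second and (S1) give $V_2^{\alpha^*}\circ R_1=\tau V_2^{\alpha^*}$. Changing variables by $R_1$ in the periodic integrand of \eqref{eq:cap}, we obtain $C_{12}^{\alpha^*}=\tau C_{12}^{\alpha^*}$, so $C_{12}^{\alpha^*}=0$.
\end{proof}

\section{Subwavelength bands at high contrast}\label{sec:bands}

\subsection{Joint analyticity in the contrast and the quasi-periodicity}

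For real $\varepsilon\ne0$, let $\mu_j(\varepsilon,\xi)$ denote the eigenvalue $\mu_j$ for $\delta=\varepsilon^2$ and $\alpha=\alpha^*+\xi$. Let $\mu_1(0,\xi)\le\mu_2(0,\xi)$ be the eigenvalues of $C^{\alpha}/|D_1|$. Put
$$s=\frac{\mu_1+\mu_2}{2},\qquad d=\Big(\frac{\mu_2-\mu_1}{2}\Big)^2,\qquad\text{so that}\qquad\mu_{1,2}=s\mp\sqrt d .$$
By definition $s$ and $d$ are even in $\varepsilon$, and by Lemma \ref{lem:cap}
\begin{equation}\label{eq:sd0}
s(0,\xi)=\frac{C_{11}^\alpha}{|D_1|},\qquad d(0,\xi)=\frac{|C_{12}^\alpha|^2}{|D_1|^2}.
\end{equation}

\begin{prop}\label{prop:analytic}
The functions $s$ and $d$ are real-analytic near $(\varepsilon,\xi)=(0,0)$.
\end{prop}

\begin{proof}
Let $X$ be the space of pairs $z=(u,w)$, where $u\in H_{\alpha^*}$ is constant on each $D_j$ and $w\in H^1(D)$ has mean zero on each $D_j$. By \eqref{eq:poincare} and Poincar\'e's inequality,
$$\|z\|^2=\int_{Y\setminus D}|\nabla u|^2+\int_D|\nabla w|^2$$
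defines a Hilbert norm on $X$ equivalent to the $H^1$ norm. Fix a bounded extension operator $E:H^1(D)\to H_{\alpha^*}$, and substitute
\begin{equation}\label{eq:sub}
f=e^{\iu\xi\cdot\theta}\,(u+\varepsilon Ew).
\end{equation}
For $\varepsilon\neq0$ this is an isomorphism from $X$ onto $H_\alpha$: we recover $\varepsilon w$ by subtracting from $f|_D$ its mean on each bubble, and then $u$ is determined. Since $\nabla f=\varepsilon\nabla w$ in $D$, the factor $1/\delta$ cancels, and the forms \eqref{eq:forms} become
$$\langle Az,z\rangle=\int_D|\nabla w|^2+\int_{Y\setminus D}|\nabla f|^2,\qquad
\langle Bz,z\rangle=\int_D|f|^2+\varepsilon^2\frac{v_b^2}{v^2}\int_{Y\setminus D}|f|^2 .$$
These formulas define bounded self-adjoint operators $A,B$ on $X$ for all $(\varepsilon,\xi)$, including $\varepsilon=0$. Both are polynomials in $(\varepsilon,\xi)$, because $|e^{\iu\xi\cdot\theta}|=1$. Moreover $B$ is compact and $A(0,0)=I$. Near $(0,0)$, therefore, $K=A^{-1}B$ is an analytic family of compact operators, each self-adjoint and non-negative for the inner product $\langle A\cdot,\cdot\rangle$. For $\varepsilon\ne0$ its non-zero eigenvalues are the numbers $1/\mu_j(\varepsilon,\xi)$, $j\geq1$.

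For $\varepsilon=0$ the function $f$ does not involve $w$, and it ranges over all elements of $H_\alpha$ that are constant on each $D_j$. The equation $Az=\mu Bz$ then says three things. Testing with $(0,w')$ gives $w=0$. Testing with functions that vanish on $D$ shows that $f$ is harmonic in $\Omega$, so $f=p_1V_1^\alpha+p_2V_2^\alpha$ with $p\in\mathbb C^2$. Testing with $V_1^\alpha$ and $V_2^\alpha$ gives $C^\alpha p=\mu|D_1|p$. These test functions span $X$, so the non-zero eigenvalues of $K(0,\xi)$ are exactly $1/\mu_1(0,\xi)$ and $1/\mu_2(0,\xi)$.

In particular, the spectrum of $K(0,0)$ consists of $0$ and the double eigenvalue $k=|D_1|/C_{11}^{\alpha^*}$. For small $(\varepsilon,\xi)$ the spectrum of $K$ lies within distance $k/4$ of $\{0,k\}$, and the Riesz projection
$$P=\frac1{2\pi\iu}\oint_{|\eta-k|=k/2}(\eta-K)^{-1}\,\mathrm d\eta$$
is analytic and of rank two (see \cite[Section VII.1.3]{Kato}). Its range corresponds to the two largest eigenvalues, $1/\mu_1$ and $1/\mu_2$. Applying $P$ to a basis of the range of $P(0,0)$ gives an analytic basis of the range of $P$. In this basis $K$ is an invertible $2\times2$ matrix $N$ with analytic entries. Hence $s=\frac12\operatorname{tr}N^{-1}$ and $d=s^2-\det N^{-1}$ are analytic.
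\end{proof}

\subsection{The limiting bands close to the Dirac point}

The limiting slope is governed by the number
$$c=\frac{\p C_{12}^\alpha}{\p\alpha_{(1)}}\Big|_{\alpha=\alpha^*},$$
where $\alpha_{(1)}$ is the first component of $\alpha$.

\begin{lemma}\label{lem:c}
If $D$ is mirror symmetric, then
$$c=-\frac{\iu a}{\sqrt3}\int_{Y_2\setminus D_2}|\nabla V_1^{\alpha^*}|^2\neq0 .$$
\end{lemma}

\begin{proof}
A bubble whose closure met $\Gamma_3$ would touch its mirror image. So $\Gamma_3$ lies in $\Omega$, and by rotation so do $\Gamma_1$ and $\Gamma_2$.

Let $\alpha=\alpha^*+(t,0)$, $U=V_1^{\alpha^*}$ and $W=V_2^\alpha$. The field $\overline U\nabla W-W\nabla\overline U$ is divergence free in $\Omega$. Let $J_n(t)$ be its flux through $\Gamma_n$ from left to right. The divergence theorem in $Y_1\setminus D_1$ and in $Y_2\setminus D_2$, together with \eqref{eq:cap}, gives
$$J_1-J_3=C_{12}^\alpha,\qquad J_2-J_3=\overline{C_{21}^{\alpha^*}}=0 .$$
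Translation by $l_1$ or $l_2$ multiplies the field by $e^{\iu th}$, where $h=\sqrt3a/2$. So $J_2=e^{\iu th}J_1$, and
$$C_{12}^\alpha=(e^{-\iu th}-1)J_3(t).$$
The function $J_3$ is continuous, by Lemma \ref{lem:cap} and interior estimates for harmonic functions. Thus $c=-\iu hJ_3(0)$.

At $t=0$, (S3) and uniqueness give $W=U\circ R_3$. On $\Gamma_3$ we then have $W=U$ and $\p_nW=-\p_nU$, where $n$ is the outer normal of $Y_2$. As $n$ points to the left there,
$$J_3(0)=2\operatorname{Re}\int_{\Gamma_3}\overline U\,\p_nU .$$
Since $U\circ R_2=\tau^2U$, the integral of $\overline U\p_nU$ is the same over all three sides of $Y_2$. Since $U=0$ on $\p D_2$, Green's formula gives $J_3(0)=\frac23\int_{Y_2\setminus D_2}|\nabla U|^2$, and the identity follows.

If this integral vanished, the harmonic function $U$ would be constant on the component of $\Omega$ containing $\Gamma_3$. This is impossible, because that component borders on $D_1$, where $U=1$, and on $D_2$, where $U=0$.
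\end{proof}

\section{Conical behaviour at the Dirac points}\label{sec:dirac}

We can now state the main result.

\begin{theorem}\label{thm:main}
There are $\delta_0,r_0>0$ such that, for $0<\delta<\delta_0$ and $|\alpha-\alpha^*|<r_0$,
\begin{align*}
\omega_1^\alpha(\delta)&=\omega^*-\lambda|\alpha-\alpha^*|\,\big[1+O(|\alpha-\alpha^*|)\big],\\
\omega_2^\alpha(\delta)&=\omega^*+\lambda|\alpha-\alpha^*|\,\big[1+O(|\alpha-\alpha^*|)\big],
\end{align*}
with error terms uniform in $\delta$. The numbers $\omega^*$ and $\lambda$ are independent of $\alpha$ and satisfy
$$\omega^*=v_b\sqrt{\frac{\delta\,C_{11}^{\alpha^*}}{|D_1|}}+O(\delta^{3/2}),\qquad
\lambda=\frac{v_b|c|}{2}\sqrt{\frac{\delta}{|D_1|\,C_{11}^{\alpha^*}}}+O(\delta^{3/2}).$$
Moreover $c\ne0$ and $\lambda>0$, whether or not $D$ is mirror symmetric.
\end{theorem}

This contains \cite[Theorem 4.1]{AFHLY}, where the last two errors are $O(\delta)$ and $\lambda\ne0$ is asserted for mirror symmetric $D$. The volume written $|D|$ in that statement is the volume $|D_1|$ of one bubble, as in \cite[Theorem 3.2]{AFHLY}.

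\subsection{A preliminary lemma}

\begin{lemma}\label{lem:sym}
Near $(0,0)$, the functions $s$ and $d$ are invariant under $\xi\mapsto R\xi$, and $d(\varepsilon,0)=0$.
\end{lemma}

\begin{proof}
By continuity we may assume $\varepsilon\neq0$. The invariance follows from (S1).

Suppose that $\mu_1(\varepsilon,0)$ is simple, with eigenfunction $f$. By (S1), $f\circ R_1=\sigma f$ and $f\circ R_2=\tau^2\sigma f$ for some number $\sigma$. Integrating over $D_1$ and $D_2$, respectively, gives
$$(\sigma-1)\int_{D_1}f=0,\qquad(\tau^2\sigma-1)\int_{D_2}f=0 .$$
So $f$ has mean zero on one bubble. By (S2), $\overline{f\circ R_0}$ is a non-zero multiple of $f$, so $f$ has mean zero on both. Poincar\'e's inequality in each $D_j$ and \eqref{eq:poincare} now give $m_\delta(f)\le\mathrm{const}\cdot\delta\,q_\delta(f)$, that is, $1/\mu_1=O(\delta)$. For small $\varepsilon$ this is impossible, since $\mu_1\le s$ and $s$ is bounded. Hence $\mu_1(\varepsilon,0)=\mu_2(\varepsilon,0)$.
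\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

A linear form on $\R^2$ that is invariant under $R$ is zero, and an invariant quadratic form is a multiple of $|\xi|^2$. By Proposition \ref{prop:analytic} and Lemma \ref{lem:sym}, Taylor's formula in $\xi$ therefore reads
\begin{equation}\label{eq:taylor}
s(\varepsilon,\xi)=s_0(\varepsilon)+O(|\xi|^2),\qquad d(\varepsilon,\xi)=b(\varepsilon)|\xi|^2+O(|\xi|^3),
\end{equation}
uniformly for small $\varepsilon$. The coefficients $s_0$ and $b$ are analytic and even. Comparison with \eqref{eq:sd0} along $\xi=(t,0)$ gives
\begin{equation}\label{eq:coef}
s_0=\frac{C_{11}^{\alpha^*}}{|D_1|}+O(\delta),\qquad b=\frac{|c|^2}{|D_1|^2}+O(\delta).
\end{equation}
If $D$ is mirror symmetric, then $c\neq0$ by Lemma \ref{lem:c}. Lemma \ref{lem:conf} below extends this to every $D$. So $s_0$ and $b$ are bounded below by a positive constant, and
\begin{equation}\label{eq:sqrt}
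\sqrt d=\sqrt b\,|\xi|+O(|\xi|^2).
\end{equation}
By \eqref{eq:omega},
\begin{equation}\label{eq:cone}
\omega_{1,2}^\alpha(\delta)=v_b\sqrt\delta\,\big(s\mp\sqrt d\big)^{1/2}=\omega^*\mp\lambda|\xi|+O(\sqrt\delta\,|\xi|^2),
\end{equation}
where $\omega^*=v_b\sqrt{\delta s_0}$ and $\lambda=\frac12v_b\sqrt{\delta b/s_0}$. Since $\lambda/\sqrt\delta$ is bounded below, the remainder is $\lambda|\xi|\,O(|\xi|)$, uniformly in $\delta$. The expansions of $\omega^*$ and $\lambda$ follow from \eqref{eq:coef}. \qed

\begin{remark}\label{rem:additive}
The additive form \eqref{eq:cone} does not require $c\neq0$, because \eqref{eq:sqrt} also follows from $d\ge0$. This is the argument behind Glaeser's inequality. For a unit vector $e$, the function $g(t)=d(\varepsilon,te)/t^2\geq0$ satisfies $|g(t)-b-\beta t|\le Mt^2$ for $|t|\le t_0$, where $\beta=g'(0)$ and $M,t_0$ are independent of $\varepsilon,e$. Enlarge $M$ so that $b\le Mt_0^2$. Taking $t=\pm\sqrt{b/M}$, or $t\to0$ if $b=0$, gives $|\beta|\le2\sqrt{bM}$. Considering separately $Mt^2\le b$ and $Mt^2>b$, we get $|\sqrt g-\sqrt b|\le3\sqrt M|t|$, which is \eqref{eq:sqrt}. Then \eqref{eq:coef} gives $\omega^*$ and $\lambda$ up to $O(\delta)$. The next subsection thus serves only to show that $\lambda$ has exact order $\sqrt\delta$ when $D$ is not mirror symmetric, a case that \cite{AFHLY} leaves undecided.
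\end{remark}

\subsection{Bubbles without mirror symmetry}

We use two classical facts.
\begin{itemize}
\item[(a)] A domain of the Riemann sphere bounded by two disjoint Jordan curves can be mapped conformally onto an annulus $\{r<|w|<1/r\}$, $0<r<1$, and the map extends to a homeomorphism of the closures. The conformal automorphisms of the annulus that exchange its boundary circles are the maps $w\mapsto e^{\iu\varphi}/w$ \cite[Chapter 15]{Conway}.
\item[(b)] An orientation-preserving homeomorphism of the sphere that fixes three points is isotopic to the identity through homeomorphisms fixing these points \cite[Proposition 2.3]{FM}.
\end{itemize}

\begin{lemma}\label{lem:conf}
For every $D$ as in Section \ref{sec:setup} there is a mirror symmetric $D'$, satisfying the same hypotheses, with the same capacitance matrix for all $\alpha$.
\end{lemma}

\begin{proof}
The functions $V_j^\alpha$ are constant in any hole of a bubble, so we may fill the holes and assume that $D_j$ is a Jordan domain. Then $R_j$ is a conformal automorphism of $D_j$ of order three. It therefore has a fixed point in $D_j$, which must be $x_j$, and it is a rotation in a Riemann coordinate centred there. In particular $\overline{D_j}/\langle R_j\rangle$ is a closed disc.

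\emph{The quotient of $\Omega$.} Identify $\R^2$ with $\mathbb C$, and let $G$ be the group generated by $R$ and the translations in $\Lambda$. Let $\wp$ be the Weierstrass function of $\Lambda$. Its derivative is odd, $G$-invariant, real on the real axis and of degree three on $\mathbb C/\Lambda$. It is finite and non-zero at the real point $x_1\notin\frac12\Lambda$. Hence the fibres of
$$\zeta(z)=\frac{\wp'(z)-\wp'(x_1)}{\wp'(z)+\wp'(x_1)}$$
are the orbits of $G$, its only critical values are $\zeta(x_1)=0$, $\zeta(0)=1$ and $\zeta(x_2)=\infty$, and
$$\zeta\circ R_0=1/\zeta,\qquad\zeta\circ R_3=1/\overline\zeta .$$
The sets $\zeta(\overline{D_1})$ and $\zeta(\overline{D_2})$ are disjoint closed Jordan discs around $0$ and $\infty$. They are exchanged by $w\mapsto1/w$, so the fixed point $1$ of this map lies in their complement $\zeta(\Omega)$.

By (a), there is a conformal map $F$ of $\zeta(\Omega)$ onto an annulus $\{r<|w|<1/r\}$ that takes $\zeta(\p D_1)$ to the inner circle. It conjugates $w\mapsto1/w$ to some $w\mapsto e^{\iu\varphi}/w$, so $|F(1)|=1$. After a rotation, $F(1)=1$. Extend $F$ over the two discs to a homeomorphism of the sphere that fixes $0$ and $\infty$.

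\emph{The symmetric crystal.} Put
$$D_1'=\{z\in Y_1:|\zeta(z)|<r\},\qquad D_2'=\{z\in Y_2:|\zeta(z)|>1/r\}=R_0D_1'=R_3D_1'.$$
We have $|\zeta|=1$ on $\Gamma_3$, and hence on $\p Y_1$. In $Y_1$ the function $\zeta$ has no pole and vanishes only at $x_1$. By the maximum principle, $|\zeta|<1$ inside $Y_1$, and every component of $D_1'$ contains a zero of $\zeta$. So $D_j'$ is connected, contains $x_j$, is invariant under $R_j$, and has an analytic boundary in the interior of $Y_j$. The crystal $\C'=D'+\Lambda$ is the set where $|\zeta|<r$ or $|\zeta|>1/r$.

\emph{Lifting $F$.} Over the complement of $\{0,1,\infty\}$, the map $\zeta$ is a covering with deck group $G$. Lift an isotopy from the identity to $F$, given by (b), starting at the identity. It ends at a homeomorphism $\Phi$ with $\zeta\circ\Phi=F\circ\zeta$, and $\Phi$ commutes with $G$ by uniqueness of lifts. Near each critical point $\zeta$ is a cube in local coordinates, so $\Phi$ extends to a homeomorphism of $\mathbb C$. It maps $\C$ onto $\C'$, and it fixes $x_j$ because it commutes with $R_j$. Hence $\Phi(D_j)=D_j'$. It is also conformal in $\Omega$, the singularities at the points of $\Lambda$ being removable.

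Since $\Phi(z+l)=\Phi(z)+l$ for $l\in\Lambda$, composition with $\Phi$ preserves $\alpha$-quasi-periodicity. By the maximum principle it takes the functions $V_j^\alpha$ of $D'$ to those of $D$. The Dirichlet integrals in \eqref{eq:cap} are conformally invariant, so the two capacitance matrices agree.
\end{proof}

\section{Concluding remarks}\label{sec:end}

After the substitution \eqref{eq:sub}, the capacitance matrix describes the value at $\varepsilon=0$ of an analytic family, and the uniformity of the Dirac cone in the contrast needs no separate estimate. The proof shows more: $\omega^*/\sqrt\delta$ and $\lambda/\sqrt\delta$ are convergent power series in $\delta$. The speeds enter the family only through $\varepsilon^2v_b^2/v^2$, so all estimates are uniform for $v$ and $v_b$ in a compact subset of $(0,\infty)$. The substitution uses neither the honeycomb symmetry nor the dimension, and it may be of use for other band crossings in crystals of subwavelength resonators. Lemma \ref{lem:conf}, in contrast, relies on both.

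\end{document}
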